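\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\def\cat{\operatorname{cat}}
\def\cg{\mathcal{G}}
\def\gcat{\cg\text{-}\!\operatorname{cat}}
\def\mmod{\operatorname{mod}}
\def\RR{\mathbb{R}}
\def\gf{\varphi}

\begin{document}

\title[A covering proof of the Lusternik--Schnirelmann theorem]
{A covering proof of the Lusternik--Schnirelmann theorem on general spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lusternik--Schnirelmann theorem of Rudyak and
Schlenk for homotopy equivalences with a Lyapunov function, including its
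relative and equivariant forms. Minimax values and index functions are
replaced by one covering theorem, whose proof applies the discrete
Palais--Smale condition once.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
For a subset $A$ of a space $X$, let $\cat_X A$ be the least number of open
sets, each contractible in $X$, whose union contains $A$; it is $\infty$ if no
finite number will do. Write $\cat X$ for $\cat_X X$. The theorem of Lusternik
and Schnirelmann \cite{LS} bounds the category of a closed manifold by the sum
of the categories of the critical sets on the various levels of a smooth
function. Palais \cite{P2} carried it over to Banach manifolds, and Rudyak
\cite{Ru} to gradient-like flows on compact metric spaces. Rudyak and Schlenk
\cite{RS} then showed that neither a flow nor compactness is needed.

Their setting consists of a map $\gf \colon X \to X$ with fixed point set $F$
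and a function $f \colon X \to \RR$. We keep this notation throughout, and put
\[
f^a = \{x \in X \mid f(x) \le a\}, \qquad f^\infty = X, \qquad
F_d = F \cap f^{-1}(d).
\]

\begin{definition}[\cite{RS}]
The pair $(f,\gf)$ satisfies \emph{condition} (D) on $Y \subset X$ if
$f(\gf(x)) < f(x)$ for all $x \in X \setminus F$, and if $F$ meets the closure
of every $A \subset Y$ such that $f(A)$ is bounded and
$\inf_A (f - f \circ \gf) = 0$.
\end{definition}

We call $X$ \emph{weakly locally contractible} if it is a union of open sets
contractible in $X$, and \emph{binormal} if $X \times [0,1]$ is normal. It is
an \emph{ANR} if every map to $X$ from a closed subset of a normal space
extends over a neighborhood of that subset.

\begin{theorem}[Rudyak--Schlenk] \label{t:main}
Let $\gf$ be a homotopy equivalence, let $f$ be bounded below, and suppose that
{\rm (D)} holds on $f^b$. Here $b \in \RR$, and $b = \infty$ is also allowed if
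$\gf$ is homotopic to the identity.
\begin{itemize}
\item[(a)] $\sum_{d \le b} \cat_X F_d \ge \cat_X f^b$.
\item[(b)] If $X$ is connected and weakly locally contractible and $F \cap f^b$
is finite, then $f$ takes at least $\cat_X f^b$ values on $F \cap f^b$.
\item[(c)] If $X$ is a binormal ANR and $f(F)$ is discrete, then
$\cat (F \cap f^b) \ge \cat_X f^b$.
\end{itemize}
\end{theorem}

We prove this theorem together with its relative and equivariant extensions,
Theorems 6.1 and 7.1 of \cite{RS}, which are Theorems \ref{t:he} and \ref{t:id}
below. In part (III) of the last theorem one hypothesis has to be read
``mod $f^a$''. Without these words the assertion is false, as we show in
Remark \ref{r:id}.1.

The proof in \cite{RS}, the only one known to us in this generality, is a
minimax argument. It uses a deformation lemma in two parts, a sequence of
minimax values attached to an axiomatic index function, two claims locating
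these values, and a multiplicity lemma. The categories are then truncated so
that the axioms can be applied to them. We omit all these steps and exhibit the
required cover. Suppose that in Theorem \ref{t:main} the number $b$ is finite,
that $d_1, \dots, d_m$ are the values of $f$ on $F \cap f^b$, and that $U_i$ is
any open set containing $F_{d_i}$. We show in Theorem \ref{t:cover} that
\[
f^b \,\subset\, \gf^{-n_1}(U_1) \cup \dots \cup \gf^{-n_m}(U_m)
\]
for suitable $n_i \ge 0$. The point is that \emph{one} iterate suffices for
each level. Under a homotopy equivalence, the preimage of a set contractible in
$X$ is contractible in $X$, and so (a) follows. Theorem \ref{t:cover} involves
no homotopy, group action or category, and for this reason it serves unchanged
for all the variants. It also implies the axiomatic theorem of \cite{RS}
(Section \ref{s:index}).

The ingredients have predecessors. Following the category of $f^t$ as $t$ grows
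is classical for smooth functions; see \cite[\S 2]{Fa} and
\cite[Chapter 1]{CLOT}. Explicit categorical covers were built in the smooth
setting by Rothe \cite{Ro}, following Seifert and Threlfall, and by Weber
\cite{W}, following Bott. Closest to Theorem \ref{t:cover} is Razvan's proof of
\cite[Theorem 3.1]{Ra}, which pulls back neighborhoods of Morse sets along a
flow, one time for each set. That proof depends on compactness and on the
convergence of orbits, neither of which is assumed here. Our contribution is
the covering theorem under (D) and its one-step proof. The auxiliary facts in
Sections \ref{s:cat} and \ref{s:top} and in Claim \ref{c:rho} are condensed
from \cite{RS} and are proved in full.

\medskip
As in \cite{RS}, spaces are Hausdorff and maps are continuous. We write
$\gf^{-n}(U)$ for the preimage of $U$ under $\gf^n$, and use the conventions
$\infty \ge \infty$ and $\infty - n = \infty$. If $b = \infty$, intervals
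ending at $b$ are understood to be subsets of $\RR$. References to \cite{RS}
are to the arXiv text of July 2000; we have not compared it with the journal
version.

\section{A covering version of LS-theory}

\noindent
Condition (D) on $Y$ implies that $f \circ \gf \le f$, and that
\begin{equation} \label{e:D}
\begin{gathered}
\text{$f - f \circ \gf$ has a positive lower bound on every closed set}\\
\text{$A \subset Y$ which misses $F$ and on which $f$ is bounded.}
\end{gathered}
\end{equation}

\begin{theorem} \label{t:cover}
Let $a < b$ be real numbers. Suppose that {\rm (D)} holds on $f^{-1}[a,b]$ and
that $f(F) \, \cap \, ]a,b] = \{d_1 < \dots < d_m\}$, where $m \ge 0$. Let
$U_0 \supset f^a$ and $U_i \supset F_{d_i}$, $1 \le i \le m$, be open sets.
Then there are integers $n_0 \ge \dots \ge n_m \ge 0$ such that
\begin{equation} \label{e:cover}
f^b \,\subset\, \gf^{-n_0}(U_0) \cup \dots \cup \gf^{-n_m}(U_m).
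\end{equation}
\end{theorem}

\begin{proof}
Put $d_0 = a$, and call $r \in [a,b]$ \emph{good} if
$f^r \subset \bigcup_{d_i \le r} \gf^{-n_i}(U_i)$ for some integers
$n_0 \ge n_1 \ge \dots \ge 0$. Suppose that not all $r$ are good, and let $c$
be the infimum of those which are not. Set $W = \gf^{-1}(U_0)$ if $c = a$, set
$W = U_i$ if $c = d_i > a$, and set $W = \emptyset$ otherwise. Then $W$ is open
and contains $F_c$.

Let $[s,t]$ be a neighborhood of $c$ in $[a,b]$ containing no $d_i \ne c$. The
closed set $f^{-1}[s,t] \setminus W$ misses $F$, so by \eqref{e:D} we have
$f - f \circ \gf \ge \delta > 0$ on it. Shrink the neighborhood until
$t - s \le \delta$. Then $\gf$ maps $f^t \setminus W$ into $f^s$, that is,
\begin{equation} \label{e:step}
f^t \,\subset\, W \cup \gf^{-1}(f^s).
\end{equation}
If $c = a$, then $s = a$, and the right-hand side equals $\gf^{-1}(U_0)$. If
$c > a$, then $s < c$, so $s$ is good; insert its cover into \eqref{e:step},
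which raises each old exponent by $1$ and adds $W$ with exponent $0$. In both
cases every $r \in [c,t]$ is good. Since $t > c$ or $t = b$, this contradicts
the choice of $c$. Hence $b$ is good.
\end{proof}

\section{Equivariant categories and preimages} \label{s:cat}

\noindent
From now on a compact Lie group $G$ acts on $X$, the map $\gf$ is equivariant,
and $f$ is invariant. Until the end of Section \ref{s:id}, subspaces and
neighborhoods are taken to be invariant, and maps, homotopies and deformations
to be equivariant. Let $\cg$ be a class of homogeneous spaces $G/H$, with $H$
closed.

A subspace $U \subset X$ is \emph{categorical} if its inclusion is homotopic to
a composition $U \xrightarrow{\alpha} G/H \xrightarrow{\beta} X$ with
$G/H \in \cg$. It is \emph{deformable to} $Y$ if its inclusion is homotopic to
a map with image in $Y$, and deformable to $Y \mmod Y$ if the homotopy can be
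chosen to keep $U \cap Y$ inside $Y$.

\begin{definition}[{\cite[Definition 3.1]{RS}}]
The number $\gcat_X(A,Y)$ is the least $k \le \infty$ such that $A$ is covered
by $k$ open categorical subspaces together with one open subspace $A_0$
deformable to $Y$. Requiring $A_0$ to contain $A \cap Y$ and to be deformable
to $Y \mmod Y$ defines $\gcat_X(A \mmod Y)$. In both cases the value is
$\infty$ if there is no finite cover of this kind. Finally,
$\gcat_X A = \gcat_X(A,\emptyset)$ and $\gcat X = \gcat_X X$.
\end{definition}

For trivial $G$ and $\cg = \{\text{point}\}$ we have $\gcat_X = \cat_X$.

\begin{lemma}[{cf.\ \cite[\S 5]{RS}}] \label{l:pull}
Let $\chi \colon X \to X$ be a map and let $U, Y \subset X$ be subspaces.
\begin{itemize}
\item[(i)] If $\psi\chi \simeq \mathrm{id}$ for some map $\psi$ and $U$ is
categorical, then $\chi^{-1}(U)$ is categorical.
\item[(ii)] If $\chi \simeq \mathrm{id}$ and $U$ is deformable to $Y$, then so
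is $\chi^{-1}(U)$.
\item[(iii)] If $\chi \simeq \mathrm{id}$ through maps sending $Y$ into $Y$,
and $U$ contains $Y$ and is deformable to $Y \mmod Y$, then $\chi^{-1}(U)$ has
the same two properties.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On $\chi^{-1}(U)$, the inclusion is homotopic to $\psi\chi$ and hence to
$(\psi\beta)(\alpha\chi)$. For (ii) and (iii), first move $x$ to $\chi(x)$ and
then apply the deformation of $U$.
\end{proof}

\section{Two facts from general topology} \label{s:top}

\noindent
This section reduces the estimates of types (b) and (c) to those of type (a).
We say that $X$ is a \emph{$G$-ANR} if it has the extension property of an ANR
for equivariant maps on closed subspaces of normal $G$-spaces. We quote two
standard results: $GC$ is closed for every closed subset $C$ of a $G$-space,
and each $G/H$ is a $G$-ANR \cite[1.1.1 and 1.6.7]{P1}.

\begin{lemma}[{cf.\ \cite[Appendix B]{CP} and \cite[\S 4]{RS}}] \label{l:anr}
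Let $A$ be a closed subspace of a binormal $G$-ANR $X$. If $A$ is the union of
$k$ subspaces which are open in $A$ and categorical in $X$, then
$\gcat_X A \le k$.
\end{lemma}

\begin{proof}
Since $A$ is normal, the given cover shrinks to a cover by $k$ closed sets, and
we make them invariant by replacing each set $C$ by $GC$. So it suffices to
find an open categorical neighborhood of a closed categorical subspace $C$.

Let $h$ be a homotopy from the inclusion of $C$ to $\beta\alpha$. As $G/H$ is a
$G$-ANR and $X$ is normal, $\alpha$ extends over a closed neighborhood $N$ of
$C$. Define a map to $X$ on the closed subspace
$N \times \{0,1\} \cup C \times [0,1]$ of the normal space $N \times [0,1]$ by
using the inclusion on $N \times \{0\}$, the map $\beta\alpha$ on
$N \times \{1\}$, and $h$ on $C \times [0,1]$. It extends over an open
neighborhood $Q$ in $N \times [0,1]$. The points $x$ in the interior of $N$
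with $\{x\} \times [0,1] \subset Q$ form an open subspace containing $C$, and
the extension shows that it is categorical.
\end{proof}

Given $-\infty < a < b \le \infty$, we write
\[
S = F \cap f^{-1}]a,b] \qquad \text{and} \qquad
\Sigma = \sum_{d \,\in\, ]a,b]} \gcat_X F_d .
\]
Two $G$-orbits are \emph{equivalent} if they lie on the same level of $f$, are
$G$-homeomorphic, and each is deformable to the other.

\begin{proposition} \label{p:bc}
Let $X$ be a binormal $G$-ANR.
\begin{itemize}
\item[(i)] If $S$ consists of finitely many orbits, all with types in $\cg$,
then these orbits fall into at least $\Sigma$ equivalence classes.
\item[(ii)] If $f(S)$ is discrete, then $\gcat S \ge \Sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
Each $F_d$ is closed in $X$. By Lemma \ref{l:anr}, a cover of $S$ by $k$
subspaces which are open in $S$, categorical in $X$, and each contained in a
single level therefore gives $\Sigma \le k$.

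(i) Orbits are compact, so each of the finitely many orbits is open in $S$. The
union of the orbits in one class can thus be deformed, orbit by orbit, to one
of them. These unions form a cover as above.

(ii) Take any finite cover of $S$ by open subspaces categorical in $S$. All
points of one member are joined by paths in $S$ to a single orbit. Since $f(S)$
is discrete, $f$ is constant along these paths, so the member lies in one
level.
\end{proof}

\section{The theorem for homotopy equivalences}

\begin{theorem}[{\cite[Theorem 6.1]{RS}}] \label{t:he}
Let $\gf$ be a $G$-homotopy equivalence and let $a < b$ be real numbers.
Suppose that {\rm (D)} holds on $f^{-1}[a,b]$ and that $\gcat_X f^a < \infty$.
Put $L = \gcat_X f^b - \gcat_X f^a$.
\begin{itemize}
\item[(a)] $\Sigma \ge L$.
\item[(b)] If $X$ is a binormal $G$-ANR and all orbit types in $S$ belong to
$\cg$, then $S$ contains infinitely many orbits or at least $L$ equivalence
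classes of orbits.
\item[(c)] If $X$ is a binormal $G$-ANR and $f(S)$ is discrete, then
$\gcat S \ge L$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{p:bc} only (a) needs proof. We may assume that
$\Sigma < \infty$, so that $f(S) = \{d_1 < \dots < d_m\}$ is finite. Let
$U_0 \supset f^a$ be a union of $\gcat_X f^a$ open categorical subspaces, and
let $U_i \supset F_{d_i}$ be a union of $\gcat_X F_{d_i}$ such subspaces. By
Theorem \ref{t:cover} and Lemma \ref{l:pull}\,(i), $f^b$ is covered by
$\gcat_X f^a + \Sigma$ open categorical subspaces.
\end{proof}

\section{The theorem for maps homotopic to the identity} \label{s:id}

\begin{theorem}[{\cite[Theorem 7.1]{RS}}] \label{t:id}
Let $\Phi_t$, $0 \le t \le 1$, be a $G$-homotopy from the identity to $\gf$.
Let $-\infty < a < b \le \infty$, and suppose that {\rm (D)} holds on
$f^{-1}[a,b]$. Then assertions {\rm (a), (b), (c)} of Theorem \ref{t:he} are
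true in each of the following cases.
\begin{itemize}
\item[(I)] $L = \gcat_X f^b - \gcat_X f^a$, where $\gcat_X f^a < \infty$.
\item[(II)] $L = \gcat_X(f^b, f^a)$. If $a$ is an isolated point of
$f(F) \cap [a,b[$, we assume that some neighborhood of $f^a$ is deformable to
$f^a$.
\item[(III)] $L = \gcat_X(f^b \mmod f^a)$, where $\Phi_t(f^a) \subset f^a$ for
all $t$. If $a$ is an isolated point of $f(F) \cap [a,b[$, we assume that some
neighborhood of $f^a$ is deformable to $f^a \mmod f^a$.
\end{itemize}
\end{theorem}

\begin{proof}
Again it suffices to prove (a), with $\Sigma < \infty$ and
$f(S) = \{d_1 < \dots < d_m\}$; put $d_0 = a$. Choose $U_1, \dots, U_m$ as in
the previous proof, and in case (I) choose $U_0$ as there too.

In cases (II) and (III), let $U_0$ be an open neighborhood of $f^a$ which is
deformable to $f^a$, and mod $f^a$ in case (III). If $a \in f(F)$, it exists by
assumption, since $f(S)$ is finite. If $a \notin f(F)$, then \eqref{e:D} gives
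$\delta > 0$ with $f - f \circ \gf \ge \delta$ on $f^{-1}[a,a+\delta]$, and we
take $U_0 = \{f < a + \delta\}$ with the deformation $\Phi_t$.

Extend the homotopy to all $t \ge 0$ by $\Phi_{n+s} = \gf^n \Phi_s$ for integers
$n \ge 0$ and $s \in [0,1]$. It joins the identity to every iterate of $\gf$,
and in case (III) it keeps $f^a$ inside $f^a$. For finite $b$, assertion (a)
now follows from Theorem \ref{t:cover} and Lemma \ref{l:pull}.

For $b = \infty$, put $c = d_m + 1$.

\begin{claim}[{cf.\ \cite[Claim 7.2]{RS}}] \label{c:rho}
There is an invariant function $\tau \colon X \to [0,\infty[$ such that
$\rho(x) = \Phi_{\tau(x)}(x)$ lies in $f^c$ for all $x \in X$.
\end{claim}

Indeed, for each integer $k$ there is $N_k \ge 0$ with
$\gf^{N_k}(f^k) \subset f^c$. This is trivial for $k \le c$, and otherwise it
is Theorem \ref{t:cover} for the interval $[d_m,k]$ and the single open set
$\{f < c\}$. Choose a continuous function $u$ on $\RR$ with $u \ge N_k$ on each
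$[k-1,k]$, and let $\tau = u \circ h$, where
$h(x) = \max_{0 \le s \le 1} f(\Phi_s(x))$. If $h(x) \in [k-1,k]$, then
$\tau(x) = n + s$ with an integer $n \ge N_k$ and $s \in [0,1]$. Hence
$\rho(x) \in \gf^n(f^k) \subset f^c$, as claimed.

Theorem \ref{t:cover} for $[a,c]$ now shows that the sets
$(\gf^{n_i}\rho)^{-1}(U_i)$ cover $X$. The maps $x \mapsto \Phi_{t\tau(x)}(x)$,
$0 \le t \le 1$, join the identity to $\rho$, and in case (III) they send $f^a$
into $f^a$. So Lemma \ref{l:pull} applies to $\chi = \gf^{n_i}\rho$ and
gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $G$ be trivial, let $\cg = \{\text{point}\}$, and choose $a < b$ with
$f^a = \emptyset$. Theorems \ref{t:he} and \ref{t:id}\,(I) give (a) and (c). In
(b) the path components of $X$ are open, so $X$ is path connected. The points
of a finite set $F_d$ have disjoint open neighborhoods contractible in $X$, and
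the union of these is then contractible in $X$. Thus $\cat_X F_d \le 1$, and
(b) follows from (a).
\end{proof}

\begin{remarks} \label{r:id}
\textbf{1.} As worded in \cite{RS}, case (III) asks only for a neighborhood
deformable to $f^a$, as in (II). This is not enough. On
$X = [0,1] \times [-1,1]$, with trivial $G$, put $q(x,y) = x(\sin\frac1x - y)$
for $x > 0$ and $q(0,y) = 0$, and let
\[
\Phi_t(x,y) = (x,\, y + t\,q(x,y)), \qquad \gf = \Phi_1, \qquad f = |q|.
\]
Then $f(\gf(x,y)) = (1-x)f(x,y)$, and (D) holds since $X$ is compact. The set
$Y = f^0 = F$ is the closed topologist's sine curve, which is connected but not
path connected. It is fixed by every $\Phi_t$, and the convex set $X$ is
deformable to it. For $a = 0$ and $b = 2$ we have $f^b = X$ and $\Sigma = 0$.

Suppose that $H_t$ deforms an open set $A_0 \supset Y$ to $Y \mmod Y$. The
component of $A_0$ containing $Y$ is path connected, so $H_1(Y)$ lies in one
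path component of $Y$. But each $p \in Y$ is joined to $H_1(p)$ by a path in
$Y$, a contradiction. Therefore $\cat_X(f^b \mmod f^a) = \infty > \Sigma$.

Conversely, our wording gives up no true case of (III)\,(a). The inequality is
trivial if $\Sigma = \infty$. If it holds with $\Sigma < \infty$, then the set
$A_0$ in the definition of $\gcat_X(f^b \mmod f^a)$ is a neighborhood of the
kind we assume.

\smallskip
\textbf{2.} In Theorem \ref{t:he} we used only that $\gf$ has a left homotopy
inverse.
\end{remarks}

\section{Homeomorphisms and index functions} \label{s:index}

\noindent
Two further results of \cite{RS} can be read off from Theorem \ref{t:cover}.
If $\gf$ is a $G$-homeomorphism, then $\gf^{-n}(U)$ is $G$-homeomorphic to $U$.
The proof of Theorem \ref{t:he}\,(a) therefore remains valid when
``categorical'' is replaced by ``$G$-homeomorphic to a member of a fixed class
of $G$-spaces''. This is \cite[Theorem 8.2]{RS}.

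The second result is the axiomatic theorem, which has since been applied in
\cite{MS}. Here there is no group. An \emph{index function} assigns to subsets
$A, Y \subset X$ an integer $\nu(A,Y) \ge 0$ which is monotone in $A$,
satisfies $\nu(A \cup B, Y) \le \nu(A,Y) + \nu(B,\emptyset)$, and is such that
each closed set $A$ has a neighborhood $U$ with $\nu(U,\cdot) = \nu(A,\cdot)$.

\begin{corollary}[{\cite[Theorem 2.3]{RS}}]
In the situation of Theorem \ref{t:cover}, let $\nu$ be an index function with
$\nu(\gf(A), f^a) \ge \nu(A, f^a)$ for all $A \subset X$. Then
\[
\nu(f^b, f^a) \,\le\, \nu(f^a, f^a) + \sum_{i=1}^m \nu(F_{d_i}, \emptyset).
\]
\end{corollary}

\begin{proof}
Write $\mu = \nu(\cdot, f^a)$, and note that $\mu(\gf^{-1}(A)) \le \mu(A)$.
Choose the open sets $U_i$ so that $\mu(U_0) = \mu(f^a)$ and
$\nu(U_i,\emptyset) = \nu(F_{d_i},\emptyset)$ for $i \ge 1$. With the $n_i$
from Theorem \ref{t:cover}, put $A_0 = U_0$ and
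$A_i = \gf^{-(n_{i-1} - n_i)}(A_{i-1}) \cup U_i$. Then
$\mu(A_i) \le \mu(A_{i-1}) + \nu(U_i,\emptyset)$, and \eqref{e:cover} says that
$f^b \subset \gf^{-n_m}(A_m)$.
\end{proof}

\end{document}
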